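\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FPA}{\mathsf{FPA}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\REV}{\mathsf{REV}}
\newcommand{\PoA}{\mathsf{PoA}}
\newcommand{\PoS}{\mathsf{PoS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Price of Anarchy and Stability for First Price Matroid Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-price auctions in which values are independent and the set of winners is constrained by a matroid. For a single item, Jin and Lu showed that the Price of Anarchy ($\PoA$) and the Price of Stability ($\PoS$) both equal $1-1/e^2\approx0.865$. For general matroids, both were only known to lie between this number and the smoothness bound $1-1/e\approx0.632$. We show that neither number is the answer:
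\[
0.73\ \le\ \PoA\ \le\ \PoS\ \le\ 0.75 .
\]
\begin{itemize}
\item On every matroid, every Bayesian Nash Equilibrium achieves at least $73\%$ of the optimal welfare. We need no assumption on the distributions beyond finite means, and none on tie-breaking or overbidding. The proof rests on a new inequality for the ranks of random sets.
\item There are bipartite matching markets in which every Bayesian Nash Equilibrium achieves at most a $3/4+\epsilon$ fraction of the optimal welfare. So the single-item guarantee fails even for the best equilibrium.
\end{itemize}
The exact values within this interval remain open. We also determine two single-item $\PoA$ bounds for correlated strategies that Jin and Lu left open; both equal $1-1/e$.
\end{abstract}

\section{Introduction}

In a first-price auction, each bidder shades her bid by an amount that depends on the competition she expects. A bidder with a low value may therefore outbid one with a high value. For one item and independent values, the worst possible loss is now known exactly.

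Many markets sell more than one item. The standard single-parameter model for them is a \emph{matroid}, whose independent sets are the feasible sets of winners. It covers identical units, nested quotas, spanning forests, and matching markets in which each bidder wants one item from a list. The \emph{first-price matroid auction} selects a feasible set of largest total bid and charges each winner her bid.

An \emph{instance} $\mathcal I$ consists of a matroid, independent value distributions and a tie-breaking rule. We write $\OPT(\mathcal I)$ for the expected optimal welfare, and $\FPA(\mathcal I,\mathbf s)$ for the expected total value of the winners under a strategy profile $\mathbf s$.

\begin{definition}[Price of Anarchy and Price of Stability {\cite{KP99,ADKTWR08}}]
Let $\mathcal I$ range over the instances that have positive optimal welfare and at least one Bayesian Nash Equilibrium, and let $\mathbf s$ range over the equilibria of $\mathcal I$. Then
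\[
\PoA=\inf_{\mathcal I}\inf_{\mathbf s}\frac{\FPA(\mathcal I,\mathbf s)}{\OPT(\mathcal I)},
\qquad
\PoS=\inf_{\mathcal I}\sup_{\mathbf s}\frac{\FPA(\mathcal I,\mathbf s)}{\OPT(\mathcal I)}.
\]
\end{definition}

Smoothness arguments give the lower bound $1-1/e$ for one item \cite{ST13} and for every matroid \cite{HHT14}. With correlated values, this bound is tight already for one item \cite{S14}. With independent values it is not: Jin and Lu proved that for one item $\PoA=1-1/e^2$ \cite{JL22} and $\PoS=1-1/e^2$ \cite{JL23}. This leaves three questions about larger markets.

First, does independence still help? The single-item proofs use the fact that all bidders compete for the same object. In a matroid, who competes with whom depends on the realized bids. Moreover, in simultaneous auctions with submodular bidders, independence brings no improvement over $1-1/e$ \cite{CKST16}.

Second, is one item the worst case? Under smoothness, one item and general matroids have the same guarantee, so one might expect $1-1/e^2$ to carry over too. Four bidders are enough to refute this.

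\begin{example}\label{ex:small}
Two identical units are for sale, and at most one of the bidders $L,L'$ may be served. Let $p=\sqrt2-1$. Bidders $L$ and $L'$ have value $p$. Bidder $H_1$ has value $1$. Bidder $H_2$ has value $1$ with probability $p$, and value $0$ otherwise. Ties favor $H_1$.

Let $L$ and $L'$ bid $p$. Let the bids of $H_1$ and $H_2$ each have distribution function $(1-p)/(1-b)$ on $[0,p]$, where $H_2$ bids zero exactly when her value is zero. A bidder with value $1$ earns $1-p$ and no bid earns more, while $L$ and $L'$ cannot win below $p$. So this is an equilibrium. Its welfare is $1+p$, and the optimum is $1+2p-p^2$. The ratio is $(2+\sqrt2)/4\approx0.854<1-1/e^2$.
\end{example}

Third, if matroids are worse, can the additional loss be avoided by choosing a better equilibrium?

\subsection{Our results}

We answer the three questions and locate both quantities in an interval of length $0.02$.

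\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Independent values & Lower bound on $\PoA$ & Upper bound on $\PoS$\\
\hline
One item & $1-1/e^2$ \cite{JL22} & $1-1/e^2$ \cite{JL23}\\
\hline
Matroids, previously & $1-1/e\approx0.632$ \cite{HHT14} & $1-1/e^2\approx0.865$ \cite{JL23}\\
\hline
Matroids, this paper & $0.73$ [Theorem~\ref{thm:lower}] & $0.75$ [Theorem~\ref{thm:upper}]\\
\hline
\end{tabular}
\end{center}

Thus independence helps on every matroid, but by only about half as much as for one item. Choosing the best equilibrium improves the worst-case guarantee by at most two percentage points. We do not determine the exact constants, and we do not claim that either endpoint is tight.

\paragraph{The lower bound.}
Let $S$ be the set of bidders with high bids and $T$ the set of bidders with high values. Let $G_i$ be the probability that the other members of $S$ do not span bidder $i$. The smoothness bound can be derived from
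\[
\E[\rk(T)]\le\E[\rk(S)]+\sum_i\Pr[i\in T\setminus S]\cdot G_i ,
\]
which is blind to why $G_i$ lies strictly between $0$ and $1$. With independent bids, this uncertainty must come from bidders who are themselves sometimes unspanned, and such bidders earn utility. Lemma~\ref{lem:rank} makes this precise. It replaces $G_i$ by $G_i/(1+\theta\ln(1/G_i))$, at the cost of also charging the members of $S$. The equilibrium analysis then reduces to two inequalities in one variable. See Section~\ref{sec:lower}.

\paragraph{The upper bound.}
With one item, the low-value bidders who sometimes oust a high-value bidder also create the uncertainty that tempts her to bid low. Their utility limits the welfare loss. In a matching market, these two roles can be separated. The uncertainty comes from bidders who belong to the optimal allocation anyway, while the ousted bidder is replaced by a bidder who earns nothing. An unraveling argument shows that this happens in every equilibrium of our instance. See Section~\ref{sec:upper}.

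\paragraph{Correlated strategies.}
The lower bound needs independent strategies as well as independent values. For one item and independent values, we show that the $\PoA$ of Bayesian Correlated Equilibria is exactly $1-1/e$. The same holds for Bayesian Coarse Correlated Equilibria without overbidding. These are two of the three cases listed as open in \cite[Tables 1 and 2]{JL23}. See Section~\ref{sec:bce}.

\subsection{Related works}

The study of inefficiency in first-price auctions with asymmetric bidders goes back to Vickrey \cite{V61}; see \cite{RST17} for a survey of worst-case guarantees. Syrgkanis and Tardos \cite{ST13} developed smoothness for mechanisms. Hartline, Hoy and Taggart \cite{HHT14} analyzed first-price matroid auctions through revenue covering. To our knowledge, their bound of $1-1/e$ had not been improved for general matroids.

The closest works on one item are \cite{HTW18,JL22,JL23}. Hoy, Taggart and Wang \cite{HTW18} were the first to beat $1-1/e$, with a bound of about $0.743$. We share their idea of counting the utility of bidders outside the optimal allocation, although our way of finding that utility is different. Our lower bound does not use the reductions of \cite{JL22}. Our upper bound borrows the equal-revenue price distribution of \cite{S14}. It also uses the device from \cite{JL23} of giving the strong bidder value zero with small probability, which removes equilibria sustained by overbidding.

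Among recent works, Hartline, Shah and vonAllmen \cite{HSV26} study first-price auctions with large supply. Trivedi et al.\ \cite{TEA26} study one item under competitive floors and near-independence. Feldman, Lucier and Nisan \cite{FLN16} treat correlated and coarse equilibria under complete information. Like their examples, ours in Section~\ref{sec:bce} use a losing bid that tracks the winning bid.

The probabilistic tool behind our rank inequality is a theorem of Birnbaum, Esary and Marshall \cite{BEM66} from reliability theory. Enlarging a random set by an independent sample is the ``sprinkling'' method of percolation theory.

\section{Notation and Preliminaries}

The bidders $[n]$ form the ground set of a matroid with rank function $\rk$ and closure $\cl$. We say that $Z$ \emph{spans} $i$ if $i\in\cl(Z)$. The values $v_i\ge0$ are independent and have finite means.

Each bidder submits a bid $b_i\ge0$. The auction scans the bidders in decreasing order of bids. Ties are ordered by a rule that may be random and may depend on the bids. A bidder wins if and only if she is not spanned by the bidders scanned before her, and a winner pays her bid.

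Let $S_b=\{j:b_j>b\}$. Since the greedy algorithm finds a maximum-weight basis, the expected revenue and the optimal welfare are
\begin{equation}\label{eq:layers}
\REV=\int_0^\infty\E[\rk(S_b)]\dd b,
\qquad
\OPT=\int_0^\infty\E[\rk(\{i:v_i>z\})]\dd z .
\end{equation}

In a \emph{Bayesian Nash Equilibrium}, the bidders randomize independently, and almost surely each bid is a best response given the bidder's value. Given the realized pair $(v_i,b_i)$, let $x_i$ be the probability that $i$ wins, and let $u_i=(v_i-b_i)x_i\ge0$ be her utility. Then
\begin{equation}\label{eq:welfare}
\FPA=\sum_i\E[v_ix_i]=\REV+\sum_i\E[u_i].
\end{equation}
The competition that $i$ faces is described by the nondecreasing function
\[
G_i(b)=\Pr[\,i\notin\cl(S_b\setminus\{i\})\,].
\]

\begin{lemma}[Best responses]\label{lem:br}
In every equilibrium, the following hold almost surely.
\begin{enumerate}
\item $(v_i-b)\,G_i(b)\le u_i$ for all $b\in[0,v_i)$.
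\item If $u_i=0$, then $G_i(b)=0$ for all $b<\max(v_i,b_i)$.
\item If $u_i>0$, then $i$ wins whenever she is not spanned by strictly higher bids.
\end{enumerate}
\end{lemma}

\begin{proof}
Every bid above $b$ wins with probability at least $G_i(b)$. Letting such a bid decrease to $b$ gives Item~1.

If $u_i=0$, Item~1 gives $G_i(b)=0$ for $b<v_i$. If moreover $b_i>v_i$, then $x_i=0$, and so $G_i(b)=0$ for $b<b_i$. This is Item~2.

A bidder can win only if she is not spanned by strictly higher bids, so $x_i\le G_i(b_i)$. If $u_i>0$, then $b_i<v_i$, and Item~1 at $b=b_i$ gives the reverse inequality. This is Item~3.
\end{proof}

\section{The Lower Bound for Every Matroid}\label{sec:lower}

\begin{theorem}[Lower bound on $\PoA$]\label{thm:lower}
For every matroid, all independent value distributions with finite means and every tie-breaking rule, every Bayesian Nash Equilibrium satisfies $\FPA\ge0.73\cdot\OPT$.
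\end{theorem}

We first prove an inequality about random sets that makes no reference to auctions. We then apply it at every price level and charge its error terms to the individual bidders.

\subsection{A rank inequality}

We include the short proof of the following known fact.

\begin{lemma}[{\cite{BEM66}}]\label{lem:bem}
Let $\mathcal D$ be a family of subsets of a finite set that is closed under taking subsets. Let $h(\mathbf q)$ be the probability that a random set belongs to $\mathcal D$, when each element $j$ is omitted independently with probability $q_j$. Then for every $a\ge1$,
\[
h(q_1^a,q_2^a,\dots)\le h(q_1,q_2,\dots)^a .
\]
\end{lemma}

\begin{proof}
We use induction on the number of elements. With no elements, $h\in\{0,1\}$. Otherwise, fix an element and let $q$ be its omission probability. Let $A$ and $B$ be the values of $h(\mathbf q)$ conditioned on this element being omitted and included, respectively, so that $A\ge B$. By induction, the left side is at most $q^aA^a+(1-q^a)B^a$. The function $z\mapsto z^a$ is convex and $qB\le B$, so
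\[
q^aA^a-q^aB^a=\big(qB+q(A-B)\big)^a-(qB)^a\le\big(B+q(A-B)\big)^a-B^a .
\]
Adding $B^a$ to both sides finishes the proof, since $h(\mathbf q)=B+q(A-B)$.
\end{proof}

For $\theta>0$, define
\[
f(G)=\frac{G}{1+\theta\ln(1/G)}\quad\text{for }G\in(0,1],\qquad f(0)=0 .
\]
This function is increasing, and $f(G)\le G$.

\begin{lemma}[Rank inequality]\label{lem:rank}
Let $S$ and $T$ be random subsets of a matroid such that the pairs $(\mathbf 1[i\in S],\mathbf 1[i\in T])$ are independent across elements $i$. Let $G_i=\Pr[i\notin\cl(S\setminus\{i\})]$. Then for every $\theta>0$,
\[
\E[\rk(T)]\ \le\ \E[\rk(S)]+\sum_i\Big(\theta\Pr[i\in S]+\Pr[i\in T\setminus S]\Big)\,f(G_i).
\]
\end{lemma}

\begin{proof}
Let $q_i=\Pr[i\notin S]$. For $s>0$, form $S^s$ by adding each element $i$ to $S$ with probability $1-q_i^{\,s}$, independently of everything else. Put $S^0=S$. Then $S^s$ omits the elements independently, with probabilities $q_i^{1+s}$. The sets that do not span $i$ are closed under taking subsets, so Lemma~\ref{lem:bem} gives
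\begin{equation}\label{eq:decay}
\Pr[\,i\notin\cl(S^s\setminus\{i\})\,]\le G_i^{1+s}.
\end{equation}

Let $\phi(s)=\E[\rk(S^s)]$. We have $\rk(T)\le\rk(S^s)+|T\setminus\cl(S^s)|$. If $i\in T\setminus\cl(S^s)$, then $i\in T\setminus S$ and $i\notin\cl(S^s\setminus\{i\})$. These two events are independent. Hence
\begin{equation}\label{eq:cover}
\E[\rk(T)]\le\phi(s)+\sum_i\Pr[i\in T\setminus S]\,G_i^{1+s}.
\end{equation}

The expected rank is multilinear in the inclusion probabilities, and its partial derivative for element $i$ is the left side of \eqref{eq:decay}. The inclusion probability $1-q_i^{1+s}$ has derivative
\[
q_i^{1+s}\ln(1/q_i)\le q_i\ln(1/q_i)\le1-q_i ,
\]
where the derivative is zero if $q_i=0$. Therefore
\begin{equation}\label{eq:growth}
\phi'(s)\le\sum_i\Pr[i\in S]\,G_i^{1+s}.
\end{equation}

Now draw $s$ from the exponential distribution with mean $\theta$. Then $\E_s[G^{1+s}]=f(G)$, and
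\[
\E_s[\phi(s)]=\phi(0)+\int_0^\infty\phi'(s)e^{-s/\theta}\dd s=\E[\rk(S)]+\theta\,\E_s[\phi'(s)].
\]
Averaging \eqref{eq:cover} over $s$ and using \eqref{eq:growth} proves the lemma.
\end{proof}

\subsection{Charging the bidders}

For the rest of this section, fix the constants
\[
\delta=0.0225,\qquad\theta=1+\delta,\qquad\kappa=0.253,\qquad\rho=1-\kappa=0.747,
\]
and write $\Lambda(y)=\ln\big(1+\theta\ln(1/y)\big)$.

\begin{lemma}\label{lem:scalar}
For all $y\in(0,1]$,
\[
\text{\emph{(a)}}\quad y\,\Lambda(y)\le y+\delta,
\qquad\qquad
\text{\emph{(b)}}\quad y\,\Lambda(y)/\theta\le\kappa+\delta y .
\]
\end{lemma}

\begin{proof}
Let $L=\ln(1/y)\ge0$. Apply the tangent bound $\ln w\le\ln w_0-1+w/w_0$ to $w=1+\theta L$, first with $w_0=3.6$ and then with $w_0=1.8$. This gives
\[
\Lambda(y)-1\le0.2841\,L-0.441,
\qquad
\Lambda(y)/\theta-\delta\le\tfrac59L+0.118 .
\]
For $a>0$, the maximum of $e^{-L}(aL+c)$ over real $L$ is $a\,e^{c/a-1}$. Hence
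\[
y\big(\Lambda(y)-1\big)\le0.2841\,e^{-2.55}<0.0223<\delta,
\qquad
y\big(\Lambda(y)/\theta-\delta\big)\le\tfrac59\,e^{-0.7876}<0.2528<\kappa.\qedhere
\]
\end{proof}

Fix an equilibrium. Given the realized pair $(v_i,b_i)$, define the \emph{charge} of bidder $i$ as
\[
C_i=\theta\int_0^{b_i}f(G_i(b))\dd b+\int_{b_i}^{\max(b_i,\,\rho v_i)}f(G_i(b))\dd b .
\]

\begin{lemma}[Charging]\label{lem:charge}
Almost surely, $C_i\le u_i+\delta\,v_ix_i$.
\end{lemma}

\begin{proof}
If $u_i=0$, then $C_i=0$ by Lemma~\ref{lem:br}(2). So assume $u_i>0$, and rescale so that $v_i=1$. Write $t=b_i$, $x=x_i$ and $u=u_i=(1-t)x$, and note that $t\le1-u$. Lemma~\ref{lem:br}(1) gives $G_i(b)\le u/(1-b)$. Substituting $L=\ln((1-b)/u)$, we obtain for every $c\le1-u$
\begin{equation}\label{eq:primitive}
\int_0^cf(G_i(b))\dd b
\ \le\ \frac u\theta\,\ln\frac{1+\theta\ln(1/u)}{1+\theta\ln((1-c)/u)}
\ \le\ \frac u\theta\,\Lambda(1-c).
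\end{equation}
The last step uses $(1+A+B)/(1+A)\le1+B$ for $A,B\ge0$.

\medskip\noindent\textbf{Case (I): $t\ge\rho$.}
Only the first integral in $C_i$ is present. By \eqref{eq:primitive} with $c=t$ and Lemma~\ref{lem:scalar}(a),
\[
C_i\le x\,(1-t)\,\Lambda(1-t)\le x\,(1-t+\delta)=u+\delta x .
\]

\noindent\textbf{Case (II): $t<\rho$.}
For $b\le t$ we have $f(G_i(b))\le u/(1-b)\le x$. Since $\theta=1+\delta$ and $tx=x-u$,
\[
C_i\le\int_0^\rho f(G_i(b))\dd b+\delta\,(x-u).
\]
It suffices to bound this integral by $(1+\delta)u$.
\begin{itemize}
\item If $u\ge\kappa$, use \eqref{eq:primitive} with $c=1-u$, and use $f\le1$ on $[1-u,\rho]$. By Lemma~\ref{lem:scalar}(b), the integral is at most $u\Lambda(u)/\theta+(u-\kappa)\le(1+\delta)u$.
\item If $u<\kappa$, use \eqref{eq:primitive} with $c=\rho$. The integral is at most $u\Lambda(\kappa)/\theta$. Lemma~\ref{lem:scalar}(b) at $y=\kappa$ gives $\Lambda(\kappa)/\theta\le1+\delta$.\qedhere
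\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $b\ge0$, apply Lemma~\ref{lem:rank} with $S=S_b$ and $T=\{i:\rho v_i>b\}$. Its hypothesis holds because the pairs $(v_i,b_i)$ are independent. Bidder $i$ belongs to $S$ when $b<b_i$, and to $T\setminus S$ when $b_i\le b<\rho v_i$. Integrating over $b$ and using \eqref{eq:layers},
\[
\rho\cdot\OPT\le\REV+\sum_i\E[C_i].
\]
By Lemma~\ref{lem:charge} and \eqref{eq:welfare}, the right side is at most $(1+\delta)\cdot\FPA$. Finally, $0.747/1.0225>0.73$.
\end{proof}

\section{The Upper Bound for Matching Markets}\label{sec:upper}

In a \emph{matching market}, each bidder is eligible for a public list of items and has the same value for any one of them. A set of bidders is feasible if its members can be matched to distinct eligible items. The feasible sets form a transversal matroid.

\begin{theorem}[Upper bound on $\PoS$]\label{thm:upper}
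For every $\epsilon>0$, there is a matching market with independent, finitely supported values such that the following hold.
\begin{enumerate}
\item Under a fixed priority rule for ties, an exact Bayesian Nash Equilibrium exists.
\item Under every tie-breaking rule, every Bayesian Nash Equilibrium has $\FPA\le(3/4+\epsilon)\cdot\OPT$.
\end{enumerate}
\end{theorem}

Here is the idea. A \emph{local} bidder with value $1$ wants a particular item. Its price has distribution function $1/(2(1-b))$ on $[0,1/2]$, so she is content to bid zero and win half of the time. This price is set by rarely present \emph{flexible} bidders. A flexible bidder of level $b$ can use either the local item or an item from a large pool, where competition keeps the price at $b$. Her value is slightly above $2b$, so she prefers paying $b$ to gambling on a lower bid.

The optimum serves the local bidder and sends the flexible bidder to the pool. The auction instead gives the local item to the flexible bidder and sells the pool item to a bidder with value $b$. The instance below is a discrete version of this, scaled by $2K$.

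\begin{example}\label{ex:main}
Fix integers $K\ge2$, $m\ge3$ and $N\ge1$. For $0\le j\le K$ and $1\le k\le K$, let
\[
\Gamma_j=\frac{K}{2K-j},\qquad
\mu_k=\ln\frac{\Gamma_k}{\Gamma_{k-1}},\qquad
p_k=1-e^{-\mu_k/m},\qquad
d_k=\Big\lceil\Big(1+\frac1K\Big)Nmp_k\Big\rceil .
\]
There is one item $X_i$ for each \emph{region} $i\in[N]$, and a pool $Y_k$ of $d_k$ items for each \emph{level} $k\in[K]$. The bidders are as follows.
\begin{itemize}
\item Region $i$ has one \emph{local bidder} $H_i$, eligible only for $X_i$. Her value is $2K-1$ with probability $1-1/K$, and $0$ otherwise.
\item Region $i$ has $m$ \emph{flexible bidders} of each level $k$, eligible for $X_i$ and for all of $Y_k$. Each has value $2k+1$ with probability $p_k$, and $0$ otherwise.
\item Level $k$ has $d_k+1$ \emph{pool bidders}, eligible only for $Y_k$. Each has value $k$.
\end{itemize}
A bidder is \emph{present} if her value is positive.
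\end{example}

Since $mp_k\le\mu_k\le1/K$, we have $d_k\le N$. Let $n_k$ be the number of present flexible bidders of level $k$, and let $\eta=\max_k\Pr[n_k\ge d_k]$. We have $p_k\to0$ as $m\to\infty$. For fixed $K$ and $m$, the law of large numbers gives $\eta\to0$ as $N\to\infty$. We take $m$, and then $N$, so large that
\begin{equation}\label{eq:large}
(K+1)\eta<1
\qquad\text{and}\qquad
\frac{k+1-\frac1{K+1}}{1-p_k}<(k+1)(1-\eta)\quad\text{for all }k\in[K].
\end{equation}

Let $\Gamma(t)$ be the probability that a given region has no present flexible bidder of level above $t$. Since $(1-p_k)^m=\Gamma_{k-1}/\Gamma_k$ and $\Gamma_K=1$, we have $\Gamma(t)=\Gamma_{\min(\lfloor t\rfloor,K)}$. In particular, $\Gamma(0)=1/2$.

\begin{lemma}\label{lem:prices}
The following hold.
\begin{enumerate}
\item For $0\le t<k\le K$, we have $(2k+1-t)\,\Gamma(t)/(1-p_k)<(k+1)(1-\eta)$.
\item For $t>0$, we have $(2K-1-t)\,\Gamma(t)<(2K-1)/2$.
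\end{enumerate}
\end{lemma}

\begin{proof}
For Item~1, let $j=\lfloor t\rfloor\le k-1$. If $k<K$, then $2k+1<2K$, and so $(2k+1-j)\Gamma_j\le k+\frac12$. If $k=K$, then $(2K+1-j)\Gamma_j=K+\Gamma_j\le K+\frac K{K+1}$. Both bounds are at most $k+1-\frac1{K+1}$, and \eqref{eq:large} applies.

Item~2 is clear for $t<1$. For $t\ge1$, let $j=\min(\lfloor t\rfloor,K)\ge1$. The left side is at most $(2K-1-j)\Gamma_j=K-\Gamma_j<K-\frac12$.
\end{proof}

We use two properties of the matroid, for an arbitrary set $Z$ of bidders.
\begin{description}
\item[(M1)] A bidder of region $i$ is not spanned by $Z$ if $Z$ has no bidder of region $i$. A bidder eligible for $Y_k$ is not spanned by $Z$ if fewer than $d_k$ members of $Z$ are eligible for $Y_k$.
\item[(M2)] Any $d_k$ pool bidders of level $k$ span the remaining one. If $Z$ contains a flexible bidder of region $i$ and level $k'$, together with $d_{k'}$ pool bidders of level $k'$, then $Z$ spans $H_i$. If $Z$ also contains $d_k$ pool bidders of level $k$, then it spans every flexible bidder of region $i$ and level $k$.
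\end{description}
In (M1), a maximum matching of $Z$ leaves an eligible item free. In (M2), the listed bidders can be matched onto all the items for which they are eligible, and the spanned bidder is eligible for no other item.

\subsection{The focal equilibrium}

Fix a flexible bidder of level $k$. For $q\in[0,1]$, let $w_k(q)$ be the probability that she is not spanned by the following set. It contains all present flexible bidders and all pool bidders of levels above $k$. It also contains each other flexible bidder of level $k$, independently with probability $qp_k$.

The function $w_k$ is a nonincreasing polynomial. By (M1), $w_k(0)=1$ and $w_k(1)\ge1-\eta$. Also $w_k(1)<1$: since $m\ge3$ and $d_k\le N$, the other flexible bidders of level $k$ can be matched onto $Y_k\cup\{X_1,\dots,X_N\}$, so together they span her. Hence $w_k$ is strictly decreasing, and so is
\[
\beta_k(q)=2k+1-(k+1)\,\frac{w_k(1)}{w_k(q)} .
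\]
We have $\beta_k(1)=k$, and $\beta_k(0)\le k+(k+1)\eta<k+1$ by \eqref{eq:large}.

The \emph{focal strategy profile} is as follows.
\begin{itemize}
\item Local bidders and absent flexible bidders bid zero.
\item Pool bidders bid their values.
\item A present flexible bidder of level $k$ bids $\beta_k(q)$, with $q$ uniform in $[0,1]$.
\end{itemize}

\begin{lemma}[Equilibrium]\label{lem:focal}
Under any fixed priority order that puts the local bidders first, the focal strategy profile is a Bayesian Nash Equilibrium.
\end{lemma}

\begin{proof}
Bidders with value zero cannot gain. By (M2), a pool bidder cannot win with a bid below her value, so she cannot gain either.

Consider a present flexible bidder of level $k$. The bid $\beta_k(q)$ with $q<1$ wins with probability $w_k(q)$. It therefore earns $(k+1)w_k(1)\ge(k+1)(1-\eta)$, whatever the value of $q$. The bid $k$ wins with probability at most $w_k(1)$, and bids above $\beta_k(0)$ only raise her payment. By (M2), a bid $t<k$ wins only if her region has no other present flexible bidder of level above $t$. This has probability $\Gamma(t)/(1-p_k)$, so such a bid is worse by Lemma~\ref{lem:prices}(1).

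A present local bidder who bids zero wins when no flexible bidder of her region is present. She earns $(2K-1)/2$. By (M2), a bid $t>0$ wins with probability at most $\Gamma(t)$, so it is worse by Lemma~\ref{lem:prices}(2).
\end{proof}

\subsection{Inefficiency of all equilibria}

We now fix an arbitrary tie-breaking rule and an arbitrary equilibrium, and show that it behaves essentially like the focal one.

\begin{lemma}\label{lem:pool}
Almost surely, bidders with value zero bid zero. For each level $k$, almost surely no pool bidder bids above $k$, and at least $d_k$ of them bid exactly $k$.
\end{lemma}

\begin{proof}
Suppose that a bidder of region $i$ sometimes bids a positive amount when her value is zero. Then with positive probability, all bidders of region $i$ have value zero and one of them bids a positive amount. The first of them in the scan wins by (M1) and pays a positive price. This contradicts the nonnegativity of utilities.

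Let $\mathcal E$ be the event that no flexible bidder is present. It has positive probability and is independent of the pool bids. On $\mathcal E$, all flexible bidders bid zero. If some pool bidder of level $k$ bids above $k$ and $\mathcal E$ occurs, then the first pool bidder of that level in the scan wins at a loss. So almost surely none bids above $k$.

We claim that some pool bidder of level $k$ has utility zero. Suppose not, and let $\gamma$ be the smallest point in the supports of their bid distributions. Their equilibrium bids then win with probability bounded away from zero. By (M2), a pool bidder wins only if another pool bidder of her level bids at most as much as she does. Applying this to equilibrium bids that approach or equal $\gamma$, we find a pool bidder who bids exactly $\gamma$ with positive probability. Applying it to that bidder, we find a second one.

Consider the event that these two both bid $\gamma$ and $\mathcal E$ occurs. Every pool bidder of level $k$ then has at most $d_k-1$ bidders eligible for $Y_k$ strictly above her. By (M1) and Lemma~\ref{lem:br}(3), all $d_k+1$ of them win. This is impossible, and the claim follows.

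By Lemma~\ref{lem:br}(2), a pool bidder with utility zero is almost surely spanned by the other bids above $b$, for every $b<k$. Conditioning on $\mathcal E$ and using (M1), we see that the other $d_k$ pool bidders bid at least $k$.
\end{proof}

\begin{lemma}\label{lem:flexible}
Almost surely, every present flexible bidder bids at least her level.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pool} and (M1), a flexible bidder of level $k$ who bids slightly above $k$ wins with probability at least $1-\eta$. So when she is present, her utility is at least $(k+1)(1-\eta)>0$.

Call a bid of a present flexible bidder an \emph{undercut} if it is below her level. Suppose that undercuts occur with positive probability in region $i$. Let $\gamma$ be the essential infimum of the undercuts in this region.

At most one bidder of the region undercuts at exactly $\gamma$ with positive probability. Indeed, suppose that two do, and consider the event that both do so while all other bidders of the region are absent. By (M1), neither is spanned by strictly higher bids, so both win by Lemma~\ref{lem:br}(3). But by (M2), whichever is scanned first spans the other, together with the pool bidders of their levels.

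If there is such a bidder, call her $s$. Otherwise, let $s$ be a bidder whose undercuts come arbitrarily close to $\gamma$. Let $k>\gamma$ be her level. In both cases, every other present flexible bidder of the region whose level exceeds $\gamma$ almost surely bids above $\gamma$.

By (M2) and Lemma~\ref{lem:pool}, an undercut $t$ of $s$ loses whenever another flexible bidder of the region has both her level and her bid above $t$. Take equilibrium undercuts of $s$ that equal $\gamma$ or decrease to $\gamma$. In the limit, her utility is at most
\[
(2k+1-\gamma)\,\Gamma(\gamma)/(1-p_k).
\]
By Lemma~\ref{lem:prices}(1), this is less than $(k+1)(1-\eta)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Almost surely, every local bidder bids zero. She wins with probability at most $1/2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:pool} and~\ref{lem:flexible} and (M2), a bid $t\ge0$ of $H_i$ wins with probability at most $\Gamma(t)$. By Lemma~\ref{lem:pool} and (M1), every positive bid wins with probability at least $\Gamma(0)=1/2$. So when $H_i$ is present, her utility is at least $(2K-1)/2$. By Lemma~\ref{lem:prices}(2), no positive bid earns that much.
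\end{proof}

\begin{lemma}[Efficiency]\label{lem:efficiency}
In every equilibrium,
\begin{align*}
\FPA&\le\frac{N(2K-1)}2+\sum_{k=1}^K\Big((k+1)\,\E[n_k]+k\,d_k+N(1-\Gamma_{k-1})\Big),\\
\OPT&\ge N(2K-1)\Big(1-\frac1K\Big)+\sum_{k=1}^K(2k+1)\,\E[\min(n_k,d_k)] .
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the local bidders contribute at most $N(2K-1)/2$ to $\FPA$.

Write the value of a present flexible bidder of level $k$ as $k+(k+1)$. The second parts contribute at most $\sum_k(k+1)\E[n_k]$. What remains is the sum of the levels of the winning pool bidders and the winning present flexible bidders. It equals $\sum_kW_k$, where $W_k$ counts those winners whose level is at least $k$.

These $W_k$ winners can use only the pools $Y_k,\dots,Y_K$ and the items $X_i$ of regions that have a present flexible bidder of level at least $k$. Hence $\E[W_k]\le\sum_{j\ge k}d_j+N(1-\Gamma_{k-1})$. Summing over $k$ gives the first bound.

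For the second bound, give each $X_i$ to $H_i$, and fill each pool with present flexible bidders of its level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Item~1 is Lemma~\ref{lem:focal}. For Item~2, first let $N\to\infty$ and then $m\to\infty$, which is consistent with \eqref{eq:large}. Then $\E[n_k]/N$ and $\E[\min(n_k,d_k)]/N$ tend to $\mu_k$, and $d_k/N$ tends to $(1+1/K)\mu_k$.

Divide both bounds of Lemma~\ref{lem:efficiency} by $2KN$, and let $K\to\infty$. Since $\mu_k=\ln(1+\frac1{2K-k})$, the sums become Riemann sums in the variable $b=k/(2K)$. The upper bound on $\FPA$ tends to
\[
\frac12+\int_0^{1/2}\frac{2b}{1-b}\dd b+\int_0^{1/2}\Big(1-\frac1{2(1-b)}\Big)\dd b
=\frac12+(2\ln2-1)+\frac{1-\ln2}2=\frac32\ln2 .
\]
The lower bound on $\OPT$ tends to
\[
1+\int_0^{1/2}\frac{2b}{1-b}\dd b=2\ln2 .
\]
The ratio of the two limits is $3/4$.
\end{proof}

\section{Bayesian (Coarse) Correlated Equilibria}\label{sec:bce}

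We finally show that Theorem~\ref{thm:lower} does not extend to correlated strategies, even for one item. We use the definitions of \cite{JL23}, in which a mediator sees all values and draws a bid profile. In a \emph{Bayesian Correlated Equilibrium}, no bidder gains from a deviation that depends on her value and her recommended bid. In a \emph{Bayesian Coarse Correlated Equilibrium}, no bidder gains from a deviation that depends only on her value. Under both concepts, the single-item welfare is at least $(1-1/e)\cdot\OPT$ \cite{ST13,S14}.

\begin{theorem}[Tight $\PoA$]\label{thm:bce}
For one item and independent values, the $\PoA$ of Bayesian Correlated Equilibria is $1-1/e$. The $\PoA$ of Bayesian Coarse Correlated Equilibria in which no bid exceeds the bidder's value is also $1-1/e$.
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,1/2)$, and let $P$ have distribution function $1/(e(1-b))$ on $[0,1-1/e]$. Bidder $H$ has value $1$, bidder $L$ has value $(1+\epsilon)P<1$, and bidder $D$ has value $0$. Ties favor $H$. Given $P>0$, the mediator draws $Q$ with
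\[
\Pr[Q\le b\mid P]=\frac{\epsilon P}{(1+\epsilon)P-b}\qquad\text{for }b\in[0,P].
\]
If $P=0$, it sets $Q=0$. It recommends the bids $0$, $P$ and $Q$ to $H$, $L$ and $D$, respectively.

When $P>0$, bidder $L$ wins and earns $\epsilon P$. By the choice of $Q$, no other bid earns more. Bidder $H$ learns nothing from her recommendation and earns $\Pr[P=0]=1/e$. A bid $b\le1$ earns her at most $(1-b)\Pr[P\le b]\le1/e$. Bidders with value zero pay nothing and cannot gain. So this is a Bayesian Correlated Equilibrium. Its welfare is $1/e+(1+\epsilon)(1-2/e)$, while $\OPT=1$. Letting $\epsilon\to0$ proves the first claim.

For the second claim, remove $D$ and recommend $Q$ to $H$. No bid now exceeds the bidder's value, and the winner and the price are unchanged. The deviation payoffs of $L$, and those of $H$ from fixed bids, obey the same bounds as before.
\end{proof}

The third open case of \cite{JL23}, Bayesian Correlated Equilibria without overbidding, is not settled by these examples.

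\end{document}
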